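# The Mudarra–Perfekt characterizations of Békollé–Bonami weights without stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudarra and Perfekt found necessary and sufficient side conditions linking the Fujii–Wilson, $B_\infty$, reverse Hölder, $B_q$ and reverse Jensen conditions for arbitrary weights on the unit disc. Their proof uses three Calderón–Zygmund arguments. We prove all four of their main theorems by summing geometric series over a fixed family of boundary strips. The proof is self-contained and sharpens three of the theorems slightly.

## 1. The theorem

We write $|\cdot|$ for area in the disc $\mathbb D$ and for normalized length on the circle $\mathbb T$. A *weight* is an a.e. positive function $w\in L^1(\mathbb D)$. Put
$$w(E)=\int_E w,\qquad \langle f\rangle_E=\frac1{|E|}\int_E f,\qquad w_E=\langle w\rangle_E .$$
The *box* over an arc $I\subset\mathbb T$ is
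$$Q_I=\{z:\ z/|z|\in I,\ 0<1-|z|<|I|\}.$$
The maximal function $Mf(z)$ is the supremum of $\langle|f|\rangle_Q$ over all boxes $Q\ni z$.

Let $Q=Q_I$. Ignoring a null set, we take $I$ half-open. For $k\ge0$, cut $I$ into $2^k$ equal half-open arcs. The boxes over these arcs are the *dyadic boxes of generation $k$* in $Q$, and we denote this family by $\mathcal G_k$. For $z\in Q$, let $M_Qw(z)$ and $m_Qw(z)$ be the largest and the smallest of the averages $w_P$ over the dyadic boxes $P\ni z$. Since $Q$ is one of these boxes,
$$m_Qw\le w_Q\le M_Qw\quad\text{on }Q. \tag{1}$$

Each condition below is required for all boxes $Q$, with constants independent of $Q$. The classical conditions are as follows.

- **(FW)** $\int_Q M(w1_Q)\le L\,w(Q)$. Necessarily $L\ge1$.
- **($B_\infty$)** For some $\alpha,\beta\in(0,1)$, every measurable $E\subset Q$ with $|E|\le\alpha|Q|$ satisfies $w(E)\le\beta w(Q)$.
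- **(RH)** $\langle w^p\rangle_Q\le Cw_Q^p$ for some $p>1$.
- **($B_q$)**, $1<q<\infty$: $\langle w^{-s}\rangle_Q\le Cw_Q^{-s}$, where $s=1/(q-1)$.
- **($B_{\log}$)** $\log w\in L^1(\mathbb D)$ and $\log w_Q\le C+\langle\log w\rangle_Q$.

The class $B_1$, defined by $w_Q\le Cw$ a.e. on $Q$, is contained in $B_2$ and needs no separate treatment. The side conditions of [MP] are as follows.

- **($M\,dw$)** For some $A>1$ and $b\in(0,1)$, $\ w(\{z\in Q: w\ge A\,M_Qw\})\le b\,w(Q)$.
- **($ML^p$)** For some $p_0>1$, $\ \langle w^p\rangle_Q\le C\langle(M_Qw)^p\rangle_Q$ for all $1<p\le p_0$.
- **($mL^p$)** For some $s_0>0$, $\ w^{-s_0}\in L^1(\mathbb D)$ and $\langle w^{-s}\rangle_Q\le C\langle(m_Qw)^{-s}\rangle_Q$ for all $0<s\le s_0$. (In [MP], $s$ is written as $1/(p-1)$.)
- **($m\log$)** $\log w\in L^1(\mathbb D)$ and $\langle\log m_Qw\rangle_Q\le C+\langle\log w\rangle_Q$.

**Theorem** (Mudarra–Perfekt [MP, Theorems 1.1–1.4]). *For every weight $w$:*

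1. *$w\in B_\infty$ if and only if (FW) and ($M\,dw$) hold.*
2. *(RH) holds if and only if (FW) and ($ML^p$) hold.*
3. *$w\in B_q$ for some $1\le q<\infty$ if and only if $w\in B_\infty$ and ($mL^p$) holds.*
4. *$w\in B_{\log}$ if and only if $w\in B_\infty$ and ($m\log$) holds.*

### Previous work

Duoandikoetxea, Martín-Reyes and Ombrosi [DMO] studied the classical conditions for general bases. Goksan [G] determined all implications between them on the disc, where no two are equivalent. Aleman, Pott and Reguera [APR] used corona decompositions to prove that the conditions become equivalent for weights that are nearly constant on top halves of boxes.

To my knowledge, the only existing proof of the Theorem is that of [MP]. It rests on three stopping-time arguments:

- Calderón–Zygmund decompositions at a geometric sequence of heights give $B_\infty\Rightarrow$ (FW) [MP, Lemma 3.5].
- Decompositions at all heights, integration of distribution functions and absorption give higher integrability of $M_Qw$ [MP, Lemma 3.6], following Hytönen, Pérez and Rela [HPR]. Parts 1 and 2 both depend on this.
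- Decompositions of $1/w$ with respect to the measure $w\,dz$ give a distributional inequality for $m_Qw$. Integrating it gives parts 3 and 4, with a second absorption for part 3 [MP, Lemmas 4.9 and 4.10].

### What is new

The contribution is the proof, which removes all three arguments. Each generation of dyadic subcubes of a Euclidean cube fills the whole cube, so stopping times are used to produce families that shrink. By contrast, the $k$th generation of a Carleson box already fills at most $2^{1-k}$ of the box. We show that the crudest bounds for averages in generation $k$ are then enough.

Part 1 becomes a splitting of a set into three pieces, with no higher integrability needed. Sufficiency in each of parts 2–4 becomes a single series. The only outside tools are Fubini's theorem and the inequalities of Chebyshev, Hölder and Jensen.

The proof also shows that doubling can replace $B_\infty$ in parts 3 and 4, and it enlarges the range of exponents that can be tested in part 2. See Section 4.

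Several ingredients have precedents.

- The lower bound in Lemma 1 appears in essence in [APR, Section 2 of the arXiv version].
- The implication $B_\infty\Rightarrow$ (FW) is due to [DMO, Theorem 6.1] in the half-plane. As reported in [MP], that proof discretizes the maximal function. So does ours, and I claim no novelty for this implication.
- Lemma 3 is the standard doubling argument, also used in [MP].
- The proof of $B_{\log}\subset B_\infty$ by Jensen's inequality goes back to Hruščev [H].
- Decay of a weight along boundary strips is a form of reverse doubling; see Fang and Wang [FaW]. Nicolau [N] uses a layer-by-layer lower bound, coming from Harnack's inequality, to show that positive harmonic functions lie in $B_q$ for $q>2$.

Everything we use is proved below.

## 2. Strips

Fix $Q=Q_I$ and put $h_k=2^{-k}|I|$. Define the strips and layers
$$S_k=S_k(Q)=\{z\in Q:1-|z|<h_k\},\qquad R_k=R_k(Q)=S_k\setminus S_{k+1}.$$
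The layers partition $Q$, and a point of $R_k$ lies only in dyadic boxes of generations $0,\dots,k$. The strip $S_k$ is the disjoint union of the boxes in $\mathcal G_k$. More generally,
$$S_{k+j}(Q)=\bigsqcup_{P\in\mathcal G_k}S_j(P). \tag{2}$$

A box over an arc of length $h$ has area $a(h)=\pi h^2(2-h)$. This function increases on $[0,1]$ and satisfies $a(th)\ge t^2a(h)$ for $0\le t\le1$. Since $|S_k|=2^ka(h_k)$, we have
$$\frac{|S_k|}{|Q|}\le2^{1-k},\qquad \frac{|R_0|}{|Q|}=\frac{4-3|I|}{8-4|I|}\ge\frac14. \tag{3}$$
Finally, $P\in\mathcal G_k$ satisfies $w(P)\le w(Q)$ and $|P|\ge4^{-k}|Q|$, so
$$w_P\le4^kw_Q\qquad(P\in\mathcal G_k). \tag{4}$$

**Lemma 1.** *For every weight $w$ and every box $Q$,*
$$\frac14\sum_{k\ge0}w(S_k)\le\int_QM(w1_Q)\le8\sum_{k\ge0}w(S_k).$$

*Proof.* The top halves $R_0(P)$ of the dyadic boxes $P$ are disjoint. On $R_0(P)$ we have $M(w1_Q)\ge w_P$, and $|R_0(P)|\ge|P|/4$. Summing over $P$ gives the lower bound.

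For $z\in S_k$, let $U_k(z)$ be the set of $\zeta\in S_k$ such that $\zeta/|\zeta|$ is within normalized arc distance $h_k$ of $z/|z|$. This relation is symmetric in $z$ and $\zeta$, and $|U_k(z)|\le2a(h_k)$.

Suppose that $z\in Q\cap Q_K$ for an arc $K$. Let $k\ge0$ be the least integer with $|K|>h_k/2$, so that $|Q_K|\ge a(h_k)/4$. Then $z\in S_k$ and $Q\cap Q_K\subset U_k(z)$. For $k=0$ this holds because $U_0(z)=Q$, and for $k\ge1$ because $|K|\le h_k$. Hence $\langle w1_Q\rangle_{Q_K}\le4w(U_k(z))/a(h_k)$. Bounding the supremum over $k$ by the sum and using Fubini's theorem,
$$\int_QM(w1_Q)\le\sum_k\frac4{a(h_k)}\int_{S_k}w(U_k(z))\,dz=\sum_k\frac4{a(h_k)}\int_{S_k}|U_k(\zeta)|\,w(\zeta)\,d\zeta\le8\sum_kw(S_k).\qquad\square$$

**Lemma 2.** *If (FW) holds, then $w(S_k)\le4L\theta^kw(Q)$, where $\theta=1-\frac1{4L}$.*

*Proof.* Let $t_k=\sum_{j\ge k}w(S_j)$. Apply the lower bound of Lemma 1 and (FW) to each $P\in\mathcal G_k$, and add using (2). This gives $t_k\le4L\,w(S_k)<\infty$. Therefore $t_{k+1}=t_k-w(S_k)\le\theta t_k$, and so
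$$w(S_k)\le t_k\le\theta^kt_0\le4L\theta^kw(Q).\qquad\square$$

Call $w$ *doubling*, with constant $D$, if $w(Q_I)\le D\,w(Q_J)$ whenever $J$ is one of the two halves of an arc $I$.

**Lemma 3.** *Every $w\in B_\infty$ is doubling.*

*Proof.* Choose $n$ with $4^{-1/n}\ge1-\alpha$. Shrink $I$ to $J$ through nested arcs in $n$ steps, each of which multiplies the length by $2^{-1/n}$. Each step removes at most the fraction $\alpha$ of the area of the current box, so it keeps at least the fraction $1-\beta$ of its weight. Thus $D=(1-\beta)^{-n}$ works. $\square$

## 3. Proof of the Theorem

### Part 1

Assume (FW) and ($M\,dw$). By (4), $M_Qw\le4^Nw_Q$ on $Q\setminus S_N$. So at each point of $Q$ outside both $\{w\ge A\,M_Qw\}$ and $S_N$, we have $w\le A4^Nw_Q$. By Lemma 2, every measurable $E\subset Q$ therefore satisfies
$$\frac{w(E)}{w(Q)}\le b+4L\theta^N+A4^N\frac{|E|}{|Q|}.$$
Choose $N$ large, and then $\alpha$ small, so that $\beta:=b+4L\theta^N+A4^N\alpha<1$. This proves $w\in B_\infty$.

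Conversely, let $w\in B_\infty$. By (1) and Chebyshev's inequality, the set $\{z\in Q:w\ge\alpha^{-1}M_Qw\}$ has area at most $\alpha|Q|$. So ($M\,dw$) holds with $A=1/\alpha$ and $b=\beta$.

Next fix $N$ with $2^{1-N}\le\alpha$. By (3), $w(S_N(P))\le\beta w(P)$ for every box $P$. By (2), $w(S_{k+N})\le\beta w(S_k)$ for all $k$. Hence $\sum_kw(S_k)\le\frac N{1-\beta}w(Q)$, and Lemma 1 gives (FW).

### Part 2

Assume (FW) and ($ML^p$). Choose $p\in(1,p_0]$ with $4^{p-1}\theta<1$. Bound the maximum defining $(M_Qw)^p$ by the sum, and then use (4) and Lemma 2:
$$\int_Q(M_Qw)^p\le\sum_{k}\sum_{P\in\mathcal G_k}w_P^{p-1}w(P)\le w_Q^{p-1}\sum_k4^{k(p-1)}w(S_k)\le\frac{4L}{1-4^{p-1}\theta}\,w_Q^p\,|Q|. \tag{5}$$
Together with ($ML^p$), this is (RH).

Conversely, suppose that $\langle w^{p_0}\rangle_Q\le Cw_Q^{p_0}$, where $p_0>1$ and $C\ge1$. For $1<p\le p_0$, Jensen's inequality and (1) give
$$\langle w^p\rangle_Q\le Cw_Q^p\le C\langle(M_Qw)^p\rangle_Q,$$
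which is ($ML^p$). For $E\subset Q$, Hölder's inequality gives
$$w(E)\le C^{1/p_0}\big(|E|/|Q|\big)^{1-1/p_0}w(Q).$$
So $w\in B_\infty$, and (FW) follows from part 1.

### Parts 3 and 4

Let $w\in B_\infty$. By Lemma 3, each $P\in\mathcal G_k$ satisfies $w_P\ge w(P)/|Q|\ge D^{-k}w_Q$. Thus
$$m_Qw\ge D^{-k}w_Q\ \text{ on }R_k,\qquad\text{while}\qquad|R_k|\le2^{1-k}|Q|.$$

If ($mL^p$) holds, choose $s\in(0,s_0]$ with $D^s<2$. Summing over the layers gives
$$\langle w^{-s}\rangle_Q\le C\langle(m_Qw)^{-s}\rangle_Q\le Cw_Q^{-s}\sum_{k\ge0}2^{1-k}D^{ks}=\frac{4C}{2-D^s}\,w_Q^{-s}. \tag{6}$$
So $w\in B_q$ with $q=1+1/s$.

If ($m\log$) holds, the same summation gives
$$\log w_Q-\langle\log w\rangle_Q\le C+\Big\langle\log\frac{w_Q}{m_Qw}\Big\rangle_Q\le C+\sum_{k\ge0}2^{1-k}k\log D=C+4\log D. \tag{7}$$
So $w\in B_{\log}$.

For the converses, first let $w\in B_{\log}$. Then ($m\log$) is immediate from (1). To prove $w\in B_\infty$, let $E\subset Q$ have $|E|\le|Q|/2$. Enlarging $E$, we may assume that $|E|=|Q|/2$. Put $F=Q\setminus E$. Jensen's inequality on $E$ and on $F$ gives
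$$e^{-2C}w_Q^2\le\exp\big(\langle\log w\rangle_E+\langle\log w\rangle_F\big)\le w_Ew_F\le4w_Q^2\,\frac{w(F)}{w(Q)}.$$
Hence $w\in B_\infty$ with $\alpha=\frac12$ and $\beta=1-\frac14e^{-2C}$.

Finally let $w\in B_q$, where we may take $q>1$ and $C\ge1$. Put $s_0=1/(q-1)$. Taking $I=\mathbb T$ shows that $w^{-s_0}\in L^1(\mathbb D)$, and hence $\log w\in L^1(\mathbb D)$. For $0<s\le s_0$, Jensen's inequality and (1) give
$$\exp\big(-s\langle\log w\rangle_Q\big)\le\langle w^{-s}\rangle_Q\le Cw_Q^{-s}\le C\langle(m_Qw)^{-s}\rangle_Q.$$
This chain contains both ($mL^p$) and ($B_{\log}$), and we have just shown that $B_{\log}\subset B_\infty$. The Theorem is proved. $\blacksquare$

## 4. Complements

These remarks are not needed for the Theorem.

**Doubling suffices in parts 3 and 4.** Estimates (6) and (7) use $B_\infty$ only through Lemma 3. Therefore:

- $w\in\bigcup_qB_q$ if and only if $w$ is doubling and satisfies ($mL^p$).
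- $w\in B_{\log}$ if and only if $w$ is doubling and satisfies ($m\log$).

In the first statement it is enough to test a single exponent $s<1/\log_2D$, and then $w\in B_{1+1/s}$.

Doubling is strictly weaker than $B_\infty$. For example, let
$$w(z)=\frac1{|z|\,(1-|z|)\log^2\frac e{1-|z|}}.$$
Then $w(Q_I)=2\pi|I|/\log(e/|I|)$, so $w$ is doubling with $D=4$. But $\sum_kw(S_k)=\infty$, so (FW) and $B_\infty$ both fail.

**One exponent suffices in part 2.** By [MP, Remark 4.6], it is enough to test the inequality in ($ML^p$) for one $p$ with $0<p-1<1/(4L-1)$. Our argument allows any $p$ with
$$0<p-1<\log_4\frac{2L}{2L-1}. \tag{8}$$
Indeed, boxes of generation at least $k$ lie over arcs of length at most $2^{-k}$. By (3), their top halves occupy at least the fraction $c_k=(4-3\cdot2^{-k})/(8-4\cdot2^{-k})$ of their area, and $c_k\to\frac12$. With $c_k$ in place of $\frac14$, the proof of Lemma 2 gives $t_{k+1}\le(1-c_k/L)t_k$. Hence
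$$w(S_k)\le4L\,w(Q)\prod_{j<k}(1-c_j/L).$$
By the ratio test, the last series in (5) is at most $C(p,L)\,w(Q)$ whenever (8) holds.

The range (8) is strictly larger than that of [MP], because convexity of $1/x$ gives
$$\log\frac{2L}{2L-1}=\int_{2L-1}^{2L}\frac{dx}x\ge\frac2{4L-1}>\frac{\log4}{4L-1}.$$

**The mixed characterization** [MP, Corollary 1.5]. This states that (RH) and ($mL^p$) hold together if and only if $w\in\bigcup_qB_q$ and ($ML^p$) holds. We showed that each of (RH) and $B_q$ implies $B_\infty$, and that $B_\infty$ implies (FW). By parts 2 and 3, both sides are therefore equivalent to the conjunction of $B_\infty$, ($ML^p$) and ($mL^p$).
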